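# Charge Symmetry Tests in Semi-Inclusive Leptoproduction without Sea-Quark or Fragmentation Input

Claude

*Autonomous unpublished manuscript*

## Abstract

Londergan, Pang and Thomas proposed measuring charge symmetry violation (CSV) in valence quark distributions by comparing $\pi^+$ and $\pi^-$ production on deuterium. We show that their separation of the $x$ and $z$ dependence fails at order $\alpha_s$, and we construct two replacements. The first is an antisymmetrized convolution of the charge-difference yields of two hadron species. It leads to a null test, and to closed formulas for the moments of the CSV distributions, which contain only measured yields. These hold to all orders for the flavor structure that contains the Born term. At leading power their QCD backgrounds are the asymmetry $s-\bar s$ and a known term of order $\alpha_s^2$. The second uses pions alone. Apart from a heavy-flavor current term, charge symmetry requires the ratio of the vector $\gamma Z$ to the electromagnetic $\pi^+-\pi^-$ yield to equal the weak charge of the proton. This relation does not rely on factorization.

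## I. Introduction

Charge symmetry equates the up quark distribution in the proton with the down quark distribution in the neutron, and vice versa. Most analyses of parton distributions impose it [1]. For valence quarks its violation is measured by

$$\delta u=u^p_{\rm v}-d^n_{\rm v},\qquad \delta d=d^p_{\rm v}-u^n_{\rm v},\qquad q_{\rm v}=q-\bar q .$$

Quark models predict effects of a few percent [2]. A global fit that allowed for CSV could limit it only at about the 10% level [3].

Londergan, Pang and Thomas (LPT) [4] proposed a direct measurement from the pion yields $N^{\pi^\pm}$ on deuterium. With $\Delta(z)$ the ratio of unfavored to favored fragmentation functions, they found in the parton model

$$\widetilde R\equiv\frac{1-\Delta}{1+\Delta}\,\frac{4N^{\pi^-}-N^{\pi^+}}{N^{\pi^+}-N^{\pi^-}}
=\widetilde R_f(z)+\frac{4(\delta d-\delta u)}{3(u^p_{\rm v}+d^p_{\rm v})}+\widetilde R_{\rm sea}(x,z).\tag{1}$$

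They estimated the CSV term at $0.02$–$0.04$, with $\widetilde R_f$ of order one and the sea term dominant below $x\approx0.5$. They left open whether QCD corrections preserve the separation of variables. Jefferson Lab experiment E12-09-002 has since pursued this comparison, and its data have been used to study CSV in fragmentation [5].

Several later developments bear on the problem. Christova and Leader showed that hadron-minus-antihadron yields involve only nonsinglet functions, and used them to extract fragmentation functions with parton charge symmetry assumed [6]. Sissakian, Shevchenko and Ivanov extracted moments of polarized valence distributions at next-to-leading order (NLO), with fragmentation and coefficient functions as input [7]. HERMES compared the charge-difference spin asymmetries of different hadrons, which should agree at leading order [8]. The coefficient functions are now known at second [9] and third [10] order. Inclusive parity-violating scattering on deuterium is also sensitive to CSV, but there it competes with sea quarks, higher twist and possible new interactions [11].

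In this paper we obtain tests that need no sea distributions, fragmentation functions or flavor-diagonal coefficient functions. To our knowledge Eqs. (7), (10), (11) and (15) are new. The algebraic device behind Eq. (7) is the "cross relation" of blind channel identification [12]. The isospin reasoning behind Eq. (15) has antecedents in neutrino pion production [13] and exclusive electroproduction [14]. Parity-violating semi-inclusive scattering has been studied at the parton level in Ref. [15].

Section II derives the tests. Section III shows how Eq. (1) fails and estimates the new signals and backgrounds. Section IV discusses what a measurement would require.

## II. Charge Symmetry Tests Beyond the Parton Model

### A. General Formulas for Charge-Difference Yields

For a hadron $h$, integrated over its transverse momentum, we write

$$\frac{d\sigma^h}{dx\,dy\,dz}=\frac{4\pi\alpha^2}{Q^2}\,\frac{1+(1-y)^2}{2y}\,N^h,\qquad Y^h\equiv N^h-N^{\bar h}.$$

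A *setting* $\kappa$ is a choice of target, $x$, $y$ and $Q^2$. We denote the convolution in $x$ by $\otimes$, and that in $z$ by

$$(f*g)(z)=\int_z^1\frac{dz'}{z'}\,f(z')\,g(z/z').$$

In Secs. II A–C we assume leading-power collinear factorization in massless QCD with one-photon exchange. One factorization scale is used for all settings.

The starting formula is $N^h=\sum_{ij}f_i\otimes C_{ji}*D_j^h$. Define $\mathcal D^h_j=D^h_j-D^{\bar h}_j$. Charge conjugation gives $\mathcal D_{\bar q}=-\mathcal D_q$, $\mathcal D_g=0$ and $C_{\bar\jmath\bar\imath}=C_{ji}$. Gluons and the symmetric sea therefore cancel [6]:

$$Y^h=\sum_{q,q'}q_{\rm v}\otimes(C_{q'q}-C_{\bar q'q})*\mathcal D^h_{q'} .\tag{2}$$

To find the flavor dependence, join the two ends of the incoming quark line in a cut diagram, so that every quark line is a loop. Four insertions carry flavor: the two photon vertices, the incoming quark and the fragmenting quark. Each loop supplies one flavor trace. If all four insertions lie on one loop, the flavor factor is $e_q^2\delta_{qq'}$. The $\overline{\rm MS}$ counterterms decompose in the same way.

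Call the coefficient of this *single-trace* structure $A$, and the remaining *multi-trace* part $E$. To all orders,

$$Y^h(\kappa)=\sum_qG_q(\kappa)*w^h_q+E^h(\kappa),\qquad G_q(\kappa)=A\otimes q_{\rm v},\qquad w_q^h=e_q^2\,\mathcal D^h_q .\tag{3}$$

Here $A=\delta(1-\hat x)\delta(1-\hat z)+O(\alpha_s)$ depends on $y$ and $Q^2$, but not on the flavor, target or hadron.

The remainder $E$ vanishes through NLO. With $a_s=\alpha_s/2\pi$, the second-order decomposition of Bonino, Gehrmann and Stagnitto [9] is

$$C_{qq}=e_q^2C^{\rm NS}+\Big(\sum_je_j^2\Big)C^{\rm PS},\qquad C_{\bar qq}=e_q^2\bar C,\qquad C_{q'q}-C_{\bar q'q}=2e_qe_{q'}C^{3}\quad(q'\ne q).$$

The second-order term of $A$ is thus $C^{\rm NS}-\bar C-2C^3$, and

$$E^h=a_s^2\Big\{\Big(\sum_je_j^2\Big)\sum_qq_{\rm v}\otimes C^{\rm PS}*\mathcal D^h_q+2\Big(\sum_qe_qq_{\rm v}\Big)\otimes C^{3}*\Big(\sum_{q'}e_{q'}\mathcal D^h_{q'}\Big)\Big\}+O(a_s^3).\tag{4}$$

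In the next two subsections we work with the single-trace part, and set $s_{\rm v}$ and the heavier valence distributions to zero unless stated otherwise. We return to $E$ and $s_{\rm v}$ in Sec. III.

Electromagnetic pion differences alone cannot reveal CSV in this part. For $\mathcal D^\pi_d=-\mathcal D^\pi_u$ they depend only on $f^T=4u^T_{\rm v}-d^T_{\rm v}$, with $T=p,n$. Any $f^p$ and $f^n$ are reproduced by the charge-symmetric distributions

$$u_{\rm v}=(4f^p+f^n)/15,\qquad d_{\rm v}=(4f^n+f^p)/15,$$

which have the correct quark numbers. A second channel is therefore necessary. LPT used $\pi^++\pi^-$, which brings in the sea. We use a second charge difference.

### B. Elimination of the Fragmentation Functions

Choose two species $a$ and $b$, for example $\pi^+-\pi^-$ and $p-\bar p$. Regard $Y=(Y^a,Y^b)$ and $w_q=(w^a_q,w^b_q)$ as two-component functions of $z$. For any two such pairs define

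$$[X_1,X_2]=X_1^a*X_2^b-X_1^b*X_2^a .\tag{5}$$

Convolution is commutative and associative. The bracket is therefore antisymmetric, and $[g*X_1,X_2]=g*[X_1,X_2]$ for any kernel $g$ common to both species. Inserting Eq. (3) gives

$$[Y(\kappa_1),Y(\kappa_2)]=[w_u,w_d]*\big\{G_u(\kappa_1)*G_d(\kappa_2)-G_d(\kappa_1)*G_u(\kappa_2)\big\}.\tag{6}$$

On an isoscalar target charge symmetry gives $u_{\rm v}=d_{\rm v}$, and so $G_u=G_d$. It follows that, for any two settings and every $z$,

$$\boxed{\;\int_z^1\frac{dz'}{z'}\Big\{Y^a(\kappa_1;z')\,Y^b(\kappa_2;z/z')-Y^b(\kappa_1;z')\,Y^a(\kappa_2;z/z')\Big\}=0\; }\tag{7}$$

We have assumed nothing about the fragmentation functions beyond charge conjugation. In particular, CSV in fragmentation cannot violate Eq. (7). Only yields at momentum fractions above $z$ are needed, so no extrapolation to small $z$ is involved.

The two settings may differ in $x$, $y$ and $Q^2$, and each may be a weighted bin in these variables. Normalization factors that depend only on the setting, or only on the species, drop out.

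Real photon emission from the lepton also preserves Eq. (7), provided the radiative tail stays where Eq. (3) applies. Such emission superposes yields from other settings. It also multiplies $z$ by a ratio of true to apparent energy transfer, which is at most one. Both operations act identically on the two species and on $G_u$ and $G_d$.

The test has a converse. Suppose that $[w_u,w_d]\not\equiv0$, and that Eq. (7) holds for all $z$ and all $x_1,x_2\in(x_0,1)$, on one target at fixed $y$ and $Q^2$. Take a Mellin moment $M$ in $z$ at which $[w_u,w_d]$ does not vanish. Equation (6) then says that $G_u(x,M)$ and $G_d(x,M)$ are linearly dependent on $(x_0,1)$. For some constants $c_u,c_d$, not both zero,

$$A(\cdot\,,M)\otimes(c_uu_{\rm v}+c_dd_{\rm v})=0\qquad(x>x_0).$$

In the variable $\ln(1/x)$ this is a convolution of distributions whose supports are bounded below. By Titchmarsh's theorem [16], the lower endpoints of the supports add. The support of $A$ reaches $\hat x=1$, so $c_uu_{\rm v}+c_dd_{\rm v}=0$ for $x>x_0$.

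Thus the test detects any $x$ dependence of

$$\epsilon(x)=\frac{u^D_{\rm v}-d^D_{\rm v}}{u^D_{\rm v}+d^D_{\rm v}}\simeq\frac{\delta u-\delta d}{2(u^p_{\rm v}+d^p_{\rm v})},\tag{8}$$

where $D$ labels the deuteron. The last form assumes, as LPT did, that nuclear modifications are flavor independent. Quark number conservation excludes a nonzero $\epsilon$ that is constant over the whole range of $x$. The CSV term in Eq. (1) equals $-\tfrac83\epsilon$.

### C. Extraction of the Charge-Symmetry-Violating Distributions

The size of a violation of Eq. (7) depends on $[w_u,w_d]$ and on $A$. Both can be eliminated with hydrogen data.

At fixed $y$ and $Q^2$, let $Y^T_N(z)=\int dx\,x^{N-1}Y^T(x,z)$ for target $T$. We assume convergence down to $N=1$, as in the usual valence sum rules. With the same notation for the other moments, Eq. (3) becomes

$$Y^T_N=A_N*(u^T_Nw_u+d^T_Nw_d).$$

The first moments $(u_1,d_1)$ are $(2,1)$ for the proton and $(3,3)$ for the deuteron. These values are unaffected by CSV or by nuclear binding. The measured combinations

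$$n_u\equiv Y_1^p-\tfrac13Y^D_1=A_1*w_u,\qquad n_d\equiv\tfrac23Y^D_1-Y^p_1=A_1*w_d$$

therefore isolate the two flavors. For any target,

$$[Y^T_N,n_d]=u^T_N\,K_N(z),\qquad[n_u,Y^T_N]=d^T_N\,K_N(z),\qquad K_N=A_N*A_1*[w_u,w_d].\tag{9}$$

All dependence on fragmentation and on the hard process is in the common factor $K_N$. For $T=D$, divide the difference of the two equations by their sum. At every $z$ with $K_N(z)\neq0$,

$$\boxed{\;\epsilon_N\equiv\frac{u^D_N-d^D_N}{u^D_N+d^D_N}=\frac{[Y^D_N,\;Y^D_1]}{3\,[Y^D_N,\;Y^D_1-2Y^p_1]}\; }\tag{10}$$

This formula involves no expansion in $\epsilon$. Its right side must be independent of $z$ and of the species chosen, which checks the assumptions. The case $N=2$ is the quantity that controls the CSV correction to the Paschos–Wolfenstein ratio [1]. If charge symmetry holds, incomplete coverage in $x$ cannot make the numerator nonzero, because Eq. (7) holds bin by bin.

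Equation (1) gives only $\delta d-\delta u$. With free-neutron yields, obtained for example by spectator tagging, Eq. (9) separates the two:

$$\frac{\delta u_N}{u^p_N}=1-\frac{[n_u,Y^n_N]}{[Y^p_N,n_d]},\qquad
\frac{\delta d_N}{d^p_N}=1-\frac{[Y^n_N,n_d]}{[n_u,Y^p_N]} .\tag{11}$$

One combination remains valid for $s_{\rm v}\ne0$:

$$[Y^p_N-Y^n_N,\;n_d-n_u]=(\delta u_N+\delta d_N)\,K_N .\tag{12}$$

The strange term is absent from $n_u$ and $n_d$ because $\int s_{\rm v}\,dx=0$. It cancels in $Y^p-Y^n$ unless $s_{\rm v}^p\neq s_{\rm v}^n$, which would itself be CSV.

### D. An Exact Relation for Pion Production

The second channel can also be a second current. Then pions suffice, and factorization is not needed.

Write the electromagnetic current as $J^\gamma=I+S$, where

$$I^\mu=\tfrac12(\bar u\gamma^\mu u-\bar d\gamma^\mu d),\qquad S^\mu=\tfrac16(\bar u\gamma^\mu u+\bar d\gamma^\mu d)+\sum_{q=s,c,b}e_q\,\bar q\gamma^\mu q .$$

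The weak vector current, with arbitrary couplings $g_q$, is

$$J^Z=\sum_qg_q\,\bar q\gamma q=(g_u-g_d)\,I+3(g_u+g_d)\,S+H,\tag{13}$$

where $H$ contains only $s$, $c$ and $b$. In the Standard Model $g_q=T^3_q-2e_q\sin^2\theta_W$, and $H=\tfrac12(\bar c\gamma c-\bar s\gamma s-\bar b\gamma b)$.

Consider an unpolarized isoscalar target $T$ and prompt pions of given momentum. Define

$$W^{\mu\nu}[J,J']=\sum_X(2\pi)^4\delta^4(P+q-p_\pi-p_X)\,\langle T|J^\mu|\pi^+X\rangle\langle\pi^+X|J'^\nu|T\rangle-(\pi^+\to\pi^-),$$

and let $\{J,J'\}=W[J,J']+W[J',J]$.

The charge symmetry rotation leaves $T$, $S$, $H$ and the sum over $X$ unchanged. It reverses the sign of $I$ and exchanges $\pi^+$ with $\pi^-$. If it is a symmetry of the strong interaction, $W[J,J']$ therefore vanishes unless exactly one current is $I$. Consequently

$$W^\gamma\equiv W[J^\gamma,J^\gamma]=\{I,S\},\qquad
W^{\gamma Z}\equiv\{J^\gamma,J^Z\}=(4g_u+2g_d)\{I,S\}+\{I,H\}.\tag{14}$$

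The coefficient is the weak charge of the proton, $Q^p_W=2(2g_u+g_d)$, which is $1-4\sin^2\theta_W$ at tree level. Hence

$$\boxed{\;W^{\gamma Z}_{\mu\nu}=Q^p_W\,W^\gamma_{\mu\nu}+\{I,H\}_{\mu\nu}\; }\tag{15}$$

This holds at any $x$, $z$, $Q^2$ and transverse momentum. It includes higher twist, resonances, target fragmentation and nuclear rescattering.

The inclusive ratio has no such property. It depends on the relative size of the $II$ and $SS$ terms, which light sea flavors and four-quark operators modify [11]. The pion charge difference selects a single interference term, so no such ratio appears. Equation (15) also holds for nonstandard quark couplings, and $Q_W^p$ is measured independently [17].

The term $\{I,H\}$ can be classified at leading twist by the loop counting of Sec. II A. The currents $I$ and $H$ have no flavor in common, so they lie on different loops. There are three cases.

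1. The loop carrying $H$ contains the fragmenting quark. It is then proportional to $\mathcal D^\pi_{s,c,b}$, which vanish by charge symmetry.
2. It contains the incoming quark but not the fragmenting one. It is then of order $\alpha_s^2$ times $s_{\rm v}$ or a heavier asymmetry.
3. It contains neither. By color conservation and Furry's theorem it needs at least three gluons, so it is $O(\alpha_s^3)$. It is also proportional to ${\rm tr}\,H$, which vanishes for four massless flavors.

Let $\mathcal A^{e^\mp}=(\sigma_R-\sigma_L)/(\sigma_R+\sigma_L)$ be the beam helicity asymmetry of the azimuthally integrated $\pi^+-\pi^-$ cross section. The hadronic vector term changes sign with the beam charge, while the hadronic axial term does not. At lowest electroweak order, for $Q^2\ll M_Z^2$ and apart from $\{I,H\}$, Eq. (15) gives

$$\tfrac12\big(\mathcal A^{e^-}-\mathcal A^{e^+}\big)=-\frac{G_FQ^2}{4\sqrt2\,\pi\alpha}\,Q_W^p .\tag{16}$$

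With electrons alone the axial term remains, multiplied by the small electron vector coupling.

To find the response to CSV, use the parton-model expression

$$\frac{W^{\gamma Z}}{W^\gamma}=\frac{2\sum_qe_qg_q\,q_{\rm v}\mathcal D_q^\pi}{\sum_qe_q^2\,q_{\rm v}\mathcal D^\pi_q}.$$

Let $\eta=(\mathcal D_u^\pi+\mathcal D_d^\pi)/(\mathcal D_u^\pi-\mathcal D_d^\pi)$ measure CSV in fragmentation. With Standard Model couplings, to first order,

$$W^{\gamma Z}/W^\gamma=Q^p_W+\tfrac43\,\big[\epsilon(x)+\eta(z)\big].\tag{17}$$

Beyond the parton model, $\eta$ is removed by Eq. (7) applied to the two channels $w_q=(e_q^2,\,2e_qg_q)\,\mathcal D^\pi_q$.

## III. Predictions for Signals and Backgrounds

### A. A Simple Model for the QCD Correction to the Pion Ratio

We now test the separation in Eq. (1) under favorable conditions: exact charge symmetry, no sea or gluon distribution, and transverse photons. Let

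$$V=u^D_{\rm v}=d^D_{\rm v},\qquad D_\pm=D_u^{\pi^+}\pm D_u^{\pi^-},\qquad D_G=D_g^{\pi^+}+D_g^{\pi^-},$$

all at the scale $Q$. Write the NLO yields as

$$N^{\pi^+}+N^{\pi^-}=\tfrac59VD_+(1+a_s\delta_+),\qquad N^{\pi^+}-N^{\pi^-}=\tfrac13VD_-(1+a_s\delta_-).$$

Then

$$\widetilde R=\frac{5\Delta}{1+\Delta}+\frac52\,a_s(\delta_+-\delta_-).\tag{18}$$

Terms of the coefficient functions proportional to $\delta(1-\hat z)$ cancel in $\delta_+-\delta_-$. Those proportional to $\delta(1-\hat x)$ give no $x$ dependence. The remaining terms are [18]

$$\frac{C_{qq}}{C_F}\supset\frac1{(1-\hat x)_+}\Big[\frac2{(1-\hat z)_+}-1-\hat z\Big]-\frac{1+\hat x}{(1-\hat z)_+}+2(1+\hat x\hat z),$$

$$\frac{C_{gq}}{C_F}\supset\frac1{(1-\hat x)_+}\,\frac{1+(1-\hat z)^2}{\hat z}+2(1+\hat x-\hat x\hat z)-\frac{1+\hat x}{\hat z}.\tag{19}$$

Define

$$\ell(x)=\frac{(1-\hat x)_+^{-1}\otimes V}{V},\qquad m_k(x)=\frac{\hat x^k\otimes V}{V}.$$

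If $V$ falls as a power of $1-x$, then $\ell=\ln(1-x)+O(1)$ and $m_k\to0$ as $x\to1$. The coefficients of $1/(1-\hat x)_+$ are the splitting functions, apart from a $\delta(1-\hat z)$ term that cancels. At order $\alpha_s$, therefore,

$$\widetilde R=\frac52\,\ln(1-x)\,\frac{\partial}{\partial\ln Q^2}\ln\frac{1+\Delta}{1-\Delta}+(\text{terms bounded as }x\to1).\tag{20}$$

This is the familiar threshold logarithm [19], which moves the fragmentation scale to $(1-x)Q^2$. It does not cancel in $\widetilde R$, and it grows in the region where CSV is sought. The separation of variables thus fails at NLO.

For a numerical illustration take

$$V\propto\frac{(1-x)^3}{x},\qquad D_+\propto\frac{(1-z)^2}{z},\qquad D_-=zD_+,\qquad D_G=\rho D_+ .$$

The third relation is the Field–Feynman form used by LPT. At $z=\tfrac12$ all the $\hat z$ integrals reduce to $j_n=\int_{1/2}^1(2t-1)^2t^{-n}dt$, with

$$j_1=\ln2-\tfrac12,\qquad j_2=3-4\ln2,\qquad j_3=4\ln2-\tfrac52 .$$

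Up to a constant,

$$\frac{\delta_+-\delta_-}{C_F}=-\big[j_1+j_3-\rho(j_1-2j_2+2j_3)\big]\ell+(1+\rho)(2j_2-j_3)\,m_0+(1-\rho)(2j_1-2j_2+j_3)\,m_1 .\tag{21}$$

The $\hat x$ integrals are also elementary:

$$\ell=\ln(1-x)-x\int_0^1\frac{(1+t+t^2)\,dt}{1-(1-x)t},\qquad m_k=\int_x^1d\xi\,\xi^k\,\frac{(1-x/\xi)^3}{(1-x)^3}.$$

They give $(\ell,m_0,m_1)=(-1.726,\,0.243,\,0.203)$ at $x=0.4$, and $(-2.780,\,0.092,\,0.086)$ at $x=0.7$. For $\alpha_s=0.25$,

$$\widetilde R(x=0.7)-\widetilde R(x=0.4)=0.058-0.040\,\rho .\tag{22}$$

For $0\le\rho\le1$ this has the sign and size of the predicted CSV signal, although the model contains no CSV. Subtracting it requires the gluon fragmentation function. The corresponding correction to Eq. (7) is exactly zero.

### B. The Multi-Trace Remainder

Both kernels in Eq. (4) come from the tree process

$$\gamma^*q(p)\to q(k_1)\,q'(k_2)\,\bar q'(k_3).$$

Let $M_1$ be the amplitude with the photon on the $q$ line, and $M_2$ that with the photon on the $q'$ line. Consider the limit $1-\hat x\sim1-\hat z\sim\lambda\to0$. The two unobserved partons then have momenta of order $\lambda Q$, and the phase space at fixed $\hat x,\hat z$ scales as $\lambda^2$.

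The kernel $C^{\rm PS}$ comes from $|M_2|^2$ with $k_1$ fragmenting. All propagators are hard, and the two soft spinors give $|M_2|^2\sim\lambda^2$. Hence $C^{\rm PS}=O(\lambda^4)$.

The kernel $C^3$ comes from ${\rm Re}\,M_1M_2^*$ with $k_2\to p'$ fragmenting. Put $K=k_1+k_3$. The leading terms are of order $1/\lambda$ and come from the diagrams with propagators $1/(k_2+K)^2$ and $1/(p-K)^2$. After a Fierz rearrangement they vanish for opposite chiralities of the two lines. For equal chiralities,

$$M_1\propto B\,\frac{\langle1p'\rangle[3p']}{(p'\!\cdot k_3)(p'\!\cdot K)},\qquad
M_2\propto B\,\frac{\langle p1\rangle[p3]}{(p\cdot k_1)(p\cdot K)},\tag{23}$$

where $B$ is the Born amplitude and the brackets are spinor products.

The interference contains $\langle p'|k_1|p]\langle p|k_3|p']\propto k_{1\perp}k_{3\perp}e^{i(\phi_1-\phi_3)}$. The denominators and the phase-space constraints are independent of the azimuths, and the collinear singularities are integrable. The $O(\lambda^0)$ term therefore averages to zero.

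Both kernels thus vanish at the double threshold, consistent with the integrated results of Ref. [20]. The convolutions in Eq. (4) supply a further factor of order $(1-x)(1-z)$.

As a guide to the size, a constant $C^3=1$ in the model above would give $E^\pi/Y^\pi=2a_s^2m_0j_3\approx2\times10^{-4}$ at $x=0.4$, $z=0.5$. This is an estimate only, since we have not evaluated Eq. (4) with the full kernels. In an analysis they can be subtracted using approximate parton distributions and fragmentation functions.

### C. Size of the CSV Signals

Let $\mathcal R$ be the left side of Eq. (7) divided by its first term. Define

$$\chi_h=\frac{w_u^h-w_d^h}{w^h_u+w^h_d},\qquad\sigma_h=\frac{w^h_s}{w_u^h+w_d^h},\qquad\zeta(x)=\frac{2s^D_{\rm v}}{u_{\rm v}^D+d_{\rm v}^D}.$$

In the parton model $Y^h\propto(w_u^h+w_d^h)(1+\chi_h\epsilon+\sigma_h\zeta)$. To first order,

$$\mathcal R=(\chi_a-\chi_b)\,[\epsilon(x_1)-\epsilon(x_2)]+(\sigma_a-\sigma_b)\,[\zeta(x_1)-\zeta(x_2)],\tag{24}$$

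where $\chi$ and $\sigma$ are averaged over the convolution integral.

For pions $\chi_\pi=5/3$ and $\sigma_\pi=0$. Valence counting suggests $\chi_K=1$ for kaons ($\mathcal D_d=0$) and $\chi_p=7/9$ for protons ($\mathcal D_d=\mathcal D_u/2$). These guesses affect only the forecast, not Eqs. (7)–(12).

The LPT estimate corresponds to $|\epsilon|=0.0075$–$0.015$. A change of that size between the two settings gives $|\mathcal R|=0.5$–$1.0\%$ for pions and kaons, and $0.7$–$1.3\%$ for pions and protons. The relative effect is comparable to the $\tfrac{16}{15}|\epsilon|$ in the pion sum-to-difference ratio that underlies Eq. (1).

Strangeness is a real background for kaons, since $\sigma_K=\mathcal D_s/4\mathcal D_u$ is not small. For protons, $\mathcal D_s$ is a difference of two unfavored functions, so the background is a product of two asymmetries that are both expected to be small. We therefore favor $p-\bar p$ as the second channel. Equations (12) and (15) avoid this background at the single-trace level.

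For the polarized test, Eq. (17) predicts a shift of $0.01$–$0.02$, which is about 15–30% of $Q_W^p\approx0.07$. The inclusive ratio is $\tfrac95-4\sin^2\theta_W-\tfrac{12}{25}\epsilon$, and there the same CSV is a 0.4–0.8% effect. The absolute change in the pion asymmetry, however, is only $(1\text{–}2)\times10^{-6}\,Q^2/{\rm GeV}^2$. The advantage of Eq. (15) is theoretical rather than statistical.

## IV. Conclusions and Future Experiments

The pion signature of Ref. [4] acquires a spurious $x$ dependence at order $\alpha_s$. Equation (7) replaces it with a null test from which the symmetric sea, the fragmentation functions and all single-trace QCD corrections cancel. Equation (10) gives the moments of the violation from hydrogen and deuterium yields alone. With neutron data, Eq. (11) separates $\delta u$ from $\delta d$. Equation (15) gives a pion test that also survives higher twist and nuclear effects.

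The unpolarized tests remain leading-power results. The convolution includes the region near $z=1$, although with a weight that vanishes there, and protons must be separated from target fragments. The Hall C data cover $0.3<z<0.7$ and depart from parton-model ratios below $W\approx3$ GeV [5], so they are not sufficient. Electron-deuteron running at the Electron-Ion Collider is the natural setting, and charge differences would be needed to a few parts in $10^3$. Equation (7) could be tried first, because it needs neither small-$x$ coverage nor matched beam energies. QED corrections involving the quarks [21] would have to be applied at that precision.

The polarized test would require of order $10^{11}$ identified pions at $Q^2\approx10$ GeV$^2$, together with electroweak radiative corrections. It is a longer-term prospect.

## References

[1] J. T. Londergan, J. C. Peng and A. W. Thomas, Rev. Mod. Phys. **82**, 2009 (2010).

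[2] E. Sather, Phys. Lett. B **274**, 433 (1992); E. N. Rodionov, A. W. Thomas and J. T. Londergan, Mod. Phys. Lett. A **9**, 1799 (1994).

[3] A. D. Martin, R. G. Roberts, W. J. Stirling and R. S. Thorne, hep-ph/0308087.

[4] J. T. Londergan, A. Pang and A. W. Thomas, hep-ph/9604446.

[5] K. Hafidi, D. Gaskell, D. Dutta *et al.*, Jefferson Lab experiment E12-09-002; H. Bhatt *et al.*, arXiv:2408.16640.

[6] E. Christova and E. Leader, hep-ph/0007303; arXiv:0809.0191.

[7] A. N. Sissakian, O. Yu. Shevchenko and O. N. Ivanov, hep-ph/0603236.

[8] A. Airapetian *et al.* (HERMES), arXiv:1810.07054.

[9] L. Bonino, T. Gehrmann and G. Stagnitto, Phys. Rev. Lett. **132**, 251901 (2024), Eq. (6); S. Goyal *et al.*, Phys. Rev. Lett. **132**, 251902 (2024); Phys. Rev. D **111**, 094007 (2025).

[10] L. Dong *et al.*, arXiv:2603.29673; T. Ahmed and S. M. Hasan, arXiv:2612.41861.

[11] J. D. Bjorken, Phys. Rev. D **18**, 3239 (1978); S. Mantry, M. J. Ramsey-Musolf and G. F. Sacco, arXiv:1004.3307; R. M. Whitehill *et al.*, arXiv:2606.26056.

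[12] G. Xu, H. Liu, L. Tong and T. Kailath, IEEE Trans. Signal Process. **43**, 2982 (1995).

[13] L. M. Sehgal, Phys. Lett. B **71**, 99 (1977); H. Kluttig *et al.*, Phys. Lett. B **71**, 446 (1977).

[14] M. P. Rekalo, J. Arvieux and E. Tomasi-Gustafsson, nucl-th/0009054.

[15] K.-B. Chen and W.-H. Yang, arXiv:2004.01359.

[16] E. C. Titchmarsh, Proc. London Math. Soc. **25**, 283 (1926); for distributions, L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Sec. 4.3.

[17] D. Androić *et al.* (Qweak), Nature **557**, 207 (2018).

[18] D. de Florian, M. Stratmann and W. Vogelsang, Phys. Rev. D **57**, 5811 (1998).

[19] D. P. Anderle, F. Ringer and W. Vogelsang, Phys. Rev. D **87**, 034014 (2013).

[20] J. Haug and W. Vogelsang, arXiv:2612.35700.

[21] S. Goyal *et al.*, arXiv:2510.18872.
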